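\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title{A short proof of spreading for a population with variable motility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Turanova's theorem on the long-time, long-range behavior of a nonlocal reaction-diffusion equation in which the diffusivity is a mutating trait. We also reprove the supremum bound on which the theorem rests. Both results come from integrating the equation against an explicit weight, which produces a differential inequality of logistic type. The only regularity estimate we use is the classical local maximum principle for linear equations.
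\end{abstract}

\maketitle

\section{Setting and main results}

This paper concerns the nonlocal Fisher-KPP problem
\begin{equation}\tag{$E$}\label{E}
\begin{cases}
\partial_t n=\theta\,\partial^2_{xx}n+\alpha\,\partial^2_{\theta\theta}n+rn(1-\rho) &\text{in }\rr\times\Theta\times(0,\infty),\\
\partial_\theta n=0 &\text{on }\rr\times\partial\Theta\times(0,\infty),\\
n(\cdot,\cdot,0)=n_0,
\end{cases}
\qquad \rho(x,t)=\int_\Theta n(x,\theta,t)\,d\theta .
\end{equation}
Here $\Theta=(\theta_m,\theta_M)$ with $0<\theta_m<\theta_M<\infty$, and $\alpha,r>0$. The unknown $n$ is the density of individuals with position $x$ and motility $\theta$, in the model of B\'enichou, Calvez, Meunier and Voituriez \cite{BCMV}. Large times and distances are described by the problem
\begin{equation}\tag{$E_\ep$}\label{Eep}
\begin{cases}
\ep\,\partial_t n^\ep=\ep^2\theta\,\partial^2_{xx}n^\ep+\alpha\,\partial^2_{\theta\theta}n^\ep+rn^\ep(1-\rho^\ep) &\text{in }\rr\times\Theta\times(0,\infty),\\
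\partial_\theta n^\ep=0 &\text{on }\rr\times\partial\Theta\times(0,\infty),\\
n^\ep(\cdot,\cdot,0)=n_0,
\end{cases}
\qquad \rho^\ep=\int_\Theta n^\ep\,d\theta .
\end{equation}
Neither problem has a comparison principle. Moreover, since the diffusivity depends on $\theta$, integrating in $\theta$ does not give a closed equation for $\rho$.

\subsubsection*{Main results}
We consider non-negative classical solutions with bounded continuous initial data; see (A1) and (A2) in Subsection \ref{sec:ingredients}. The first two theorems are due to Turanova \cite[Theorems 1.1 and 1.2]{T}, who assumed in addition that $n_0$ is $C^{2,\eta}$ and compatible with the boundary condition.

\begin{thm}\label{thm:sup}
Assume (A1) and (A2). There is a constant $C=C(\alpha,r,\theta_m,\theta_M)$ such that solutions of \eqref{E} satisfy
\[
n\le C(1+\|n_0\|_\infty).
\]
The same bound holds for solutions of \eqref{Eep}, for every $\ep>0$.
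\end{thm}

The limit $\ep\to0$ is governed by the equation
\begin{equation}\tag{HJ}\label{HJ}
\max\{u,\ \partial_tu-H(\partial_xu)\}=0\quad\text{in }\rr\times(0,\infty),
\end{equation}
where $H$ is the principal eigenvalue in \eqref{spectral} below. For an open set $\Omega\subset\rr$, let $u_\Omega$ be the continuous viscosity solution of \eqref{HJ} with initial value $0$ in $\Omega$ and $-\infty$ outside $\bar\Omega$. The definition is recalled in Appendix \ref{app}. The initial density determines two open sets $K\subset J$:
\[
J=\{x:\ n_0(x,\theta)>0\text{ for some }\theta\in\Theta\},\qquad
K=\{x:\ n_0(x,\theta)>0\text{ for every }\theta\in\bar\Theta\}.
\]
Our aim is to prove the main theorem of \cite{T}:

\begin{thm}\label{thm:main}
Assume (A1) and (A2). As $\ep\to0$, $n^\ep\to0$ uniformly on compact subsets of $\{u_J<0\}\times\Theta$. At every interior point $(x,t)$ of $\{u_K=0\}$,
\[
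\limsup_{\ep\to0}{}^*\rho^\ep(x,t):=\lim_{\ep\to0}\ \sup\{\rho^{\ep'}(y,s):\ \ep'\le\ep,\ |y-x|\le\ep,\ |s-t|\le\ep\}\ \ge\ 1 .
\]
\end{thm}

We deduce it from a quantitative statement. Let $c^*=\min_{\lambda>0}H(\lambda)/\lambda$, and let $\lambda^*$ be a minimizer.

\begin{thm}\label{thm:cone}
Assume (A1) and (A2).
\begin{enumerate}
\item[(I)] There is a constant $C$, independent of $\ep$, such that for all $(x,\theta,t)$,
\[
n^\ep(x,\theta,t)\le C\exp\Big(-\frac{\lambda^*}{\ep}\big(\dist(x,J)-c^*t\big)\Big).
\]
\item[(II)] Suppose $\dist(x_0,J)<c^*t_0$ and $0<\eta<1$. There are $R,T>0$ such that, for all small $\ep$,
\[
\max\{\rho^\ep(x,t):\ |x-x_0|\le\ep R,\ \ t_0\le t\le t_0+\ep T\}>1-\eta .
\]
\end{enumerate}
\end{thm}

\subsubsection*{Literature review}
The limit \eqref{HJ} was derived formally in \cite{Betal}, and Bouin and Calvez \cite{BC} constructed travelling waves of speed $c^*$. In \cite{T}, the supremum bound is obtained from Schauder estimates, averages over short trait intervals, and heat kernel bounds. Theorem \ref{thm:main} is then proved by the method of \cite{ES,BES}. This requires barriers and a Bernstein gradient estimate for $\ep\ln n^\ep$, half-relaxed limits, perturbed test functions, an analysis of the initial layer, and a comparison theorem for \eqref{HJ} with infinite data.

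Two later works are closest to ours. Berestycki, Mouhot and Raoul \cite{BMR} simplified the argument for the supremum bound and adapted it to a model with unbounded traits. They also remarked that, if competition is nonlocal in space as well, an integral bound can be upgraded to a pointwise one by De Giorgi--Moser iteration. Bouin, Henderson and Ryzhik \cite{BHR} start from Turanova's bound and use Varadhan's heat kernel asymptotics to prove a same-time Harnack inequality. This traps $n$ between solutions of two local Fisher-KPP equations in a cylinder, whose propagation is then analyzed. Their method yields the logarithmic delay of the front, which is finer information than we obtain. For systems with finitely many traits, the spreading speed was found by Girardin \cite{G}.

\subsubsection*{Contribution of our work}
\begin{itemize}
\item We never bound $n$ from below pointwise, and never compare its values at two traits. As a result we need no Harnack inequality, gradient or H\"older estimate, compactness argument, or spreading theorem for a local equation.
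\item One inequality, Lemma \ref{lem:mean}, handles the nonlocal term in both the supremum bound and the spreading result.
\item The argument gives a little more than \cite{T}. The data need only be bounded and continuous, and the lower bound holds with $J$ in place of $K$. Thus no region is left undecided when $J\ne K$, apart from the front itself.
\end{itemize}

\subsubsection*{Elements of the proofs of the main results}
Although $\rho$ has no closed equation, integrating by parts against a cutoff in $x$ replaces the diffusion term by a term of size $C\rho$. The competition $-r\rho^2$ absorbs it. So the local mass is bounded, and the local maximum principle gives Theorem \ref{thm:sup}.

For the lower bound, we integrate $n$ against a Gaussian weight moving with speed $c$, where $|c|<c^*$. The weight is built from an exponential solution of the adjoint linearized equation and its derivative with respect to the exponent. The resulting mass $m(t)$ satisfies $m'\ge(\gamma-Cm)m$ with $\gamma>0$, so it stays bounded away from zero. Once this mass has reached the target point, we stop the weight. If $\rho$ stayed below $1-\eta$ there, the mass would grow without bound.

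Several of these devices have classical sources. Integration against a positive eigenfunction is Kaplan's method \cite{Kap}. Powers of a cutoff are a standard way to exploit absorption; see Brezis \cite{Br}. The principle that a small population feels little competition, and therefore grows, underlies many spreading proofs without comparison, such as that of Hamel and Ryzhik \cite{HR}. The eigenvalue problem is differentiated with respect to the exponent in \cite{BC,BHR}, and such a derivative serves as a corrector for periodic media in \cite{HNRR}.

\subsubsection*{Structure of our paper}
Section \ref{sec:sup} contains the proof of Theorem \ref{thm:sup}, and Section \ref{sec:mass} the estimates on the weighted mass. Theorems \ref{thm:cone} and \ref{thm:main} are proved in Section \ref{sec:proof}. Equation \eqref{HJ} enters only through the zero set of $u_\Omega$, which we identify in Appendix \ref{app}.

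\subsection{Ingredients}\label{sec:ingredients}

\subsubsection{Assumptions}
\begin{enumerate}
\item[(A1)] The solution of \eqref{E} or \eqref{Eep} is non-negative and classical. That is, it is continuous on $\rr\times\bar\Theta\times[0,\infty)$, and it is $C^2$ in $(x,\theta)$ and $C^1$ in $t$ on $\rr\times\bar\Theta\times(0,\infty)$.
\item[(A2)] $n_0$ is bounded and continuous on $\rr\times\bar\Theta$.
\end{enumerate}
We impose no growth condition on the solution as $|x|\to\infty$.

\subsubsection{Notation}
We write $\cL=\theta\,\partial^2_{xx}+\alpha\,\partial^2_{\theta\theta}$, use $\iint$ for integrals over $\rr\times\Theta$, and set $\dist(x,\emptyset)=\infty$. If $n^\ep$ solves \eqref{Eep}, then
\begin{equation}\label{scale}
n(x,\theta,t)=n^\ep(\ep x,\theta,\ep t)\quad\text{solves \eqref{E} with initial data }n_0(\ep x,\theta).
\end{equation}
We may therefore work with \eqref{E} throughout. Suppose $\Psi(x,\theta,t)$ is smooth, is supported in a bounded set of $x$ on bounded time intervals, and satisfies $\partial_\theta\Psi=0$ on $\partial\Theta$. Integration by parts gives, for $t>0$,
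\begin{equation}\label{ibp}
\frac{d}{dt}\iint n\Psi=\iint n\,\big(\partial_t\Psi+\cL\Psi+r\Psi-r\rho\Psi\big).
\end{equation}

\subsubsection{The spectral problem}
For $\lambda\in\rr$, let $(H(\lambda),Q_\lambda)$ be the principal eigenpair of the Sturm--Liouville problem
\begin{equation}\label{spectral}
\alpha Q_\lambda''+(r+\lambda^2\theta)Q_\lambda=H(\lambda)Q_\lambda\ \text{ in }\Theta,\qquad Q_\lambda'=0\ \text{ on }\partial\Theta,\qquad Q_\lambda>0\ \text{ on }\bar\Theta,\qquad\int_\Theta Q_\lambda=1 .
\end{equation}
This eigenvalue is simple, so $H(\lambda)$ and $Q_\lambda(\theta)$ are smooth functions of $\lambda$ and $(\lambda,\theta)$; see \cite[Chapter VII]{Kato}. Rayleigh's formula
\[
H(\lambda)=\max\Big\{\int_\Theta\big((r+\lambda^2\theta)q^2-\alpha (q')^2\big)\,d\theta:\ q\in H^1(\Theta),\ \int_\Theta q^2=1\Big\}
\]
shows that $H$ is even and nondecreasing in $|\lambda|$, and that
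\begin{equation}\label{Hbounds}
r+\theta_m\lambda^2\le H(\lambda)\le r+\theta_M\lambda^2 .
\end{equation}
In particular the minimum defining $c^*$ is attained and positive, and
\begin{equation}\label{Hc}
H(\lambda^*)=c^*\lambda^*,\qquad H(\lambda)\ge c^*|\lambda|\quad\text{for all }\lambda\in\rr .
\end{equation}
For $|c|<c^*$ we define
\begin{equation}\label{delta}
\delta(c)=\min_{\lambda\in\rr}\big(H(\lambda)-c\lambda\big).
\end{equation}
By \eqref{Hbounds} and \eqref{Hc}, this minimum is attained, $\delta(c)\ge(1-|c|/c^*)\,r>0$, and $\delta(0)=r$.

\section{Supremum bound}\label{sec:sup}

In this section $n$ solves \eqref{E}, and constants depend only on $\alpha$, $r$, $\theta_m$ and $\theta_M$.

\subsection{From local mass to pointwise values}
We use the local maximum principle for linear parabolic equations, which goes back to Moser \cite{Mo}. The following form is in \cite[Theorem 6.17]{L}; see also the lecture notes \cite{BM}.

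\medskip
\noindent\textbf{Local maximum principle.} \emph{Let $A$ be a measurable field of symmetric $2\times2$ matrices with eigenvalues in $[\nu,\nu^{-1}]$, where $\nu>0$. If $w\ge0$ is a continuous weak subsolution of $\partial_tw=\dv(A\nabla w)$ in $P=(-1,1)^2\times(-1,0]$, then $w(0,0,0)\le C(\nu)\int_Pw$.}

\begin{lem}\label{lem:mean}
There is a constant $C_0$ such that, for all $x\in\rr$ and $\theta\in\bar\Theta$,
\begin{align}
n(x,\theta,t)&\le C_0\int_{t-1}^t\int_{x-1}^{x+1}\rho(x',s)\,dx'\,ds &&\text{if }t>1,\label{mean}\\
n(x,\theta,t)&\le e^r\|n_0\|_\infty+C_0\int_0^t\int_{x-1}^{x+1}\rho(x',s)\,dx'\,ds &&\text{if }0<t\le1.\label{mean0}
\end{align}
\end{lem}

\begin{proof}
As in \cite{T}, extend $n$ and the coefficient $\theta$ to all $\theta\in\rr$ by repeated even reflection, and call the extensions $\bar n$ and $a(\theta)$. By the Neumann condition, $\bar n$ is $C^1$ and piecewise $C^2$ in $(x,\theta)$ for positive times. Since $\rho\ge0$, the function $v(\cdot,\cdot,s)=e^{-rs}\bar n(\cdot,\cdot,s)$ is a weak subsolution of
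\[
\partial_sv=\partial_x(a(\theta)\partial_xv)+\partial_\theta(\alpha\,\partial_\theta v)\qquad\text{for }s>0 .
\]
The integral of $\bar n$ over a $\theta$-interval of length $2$ is at most $(2+2/|\Theta|)\rho$. Hence the local maximum principle, applied to $v$ in $(x,\theta,t)+P$, gives \eqref{mean}.

For $t\le1$, take $k>\|n_0\|_\infty$. The subsolution $(v-k)_+$ vanishes for small $s$ on bounded sets of $(x,\theta)$, by continuity. It therefore remains a subsolution when extended by zero to $s\le0$. Applying the local maximum principle to it and letting $k\downarrow\|n_0\|_\infty$ gives \eqref{mean0}.
\end{proof}

\subsection{Proof of the supremum bound}

\begin{proof}[Proof of Theorem \ref{thm:sup}]
Fix a smooth function $\zeta:\rr\to[0,1]$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Then $|(\zeta^4)''|\le C\zeta^2$. Let $\mu(t)=\int_\rr\rho\,\zeta^4\,dx$. By \eqref{ibp},
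\[
\mu'+\mu=\iint\theta n\,(\zeta^4)''+\int_\rr\big((r+1)\rho-r\rho^2\big)\zeta^4\,dx
\le\int_{-2}^2\big(C_1\,\rho\zeta^2-r(\rho\zeta^2)^2\big)\,dx\le\frac{C_1^2}{r},
\]
because $C_1s-rs^2\le C_1^2/(4r)$ for all $s$. Thus $\mu(t)\le\mu(0)+C_1^2/r$. The same holds for every translate of $\zeta$, so
\[
\int_{x-1}^{x+1}\rho(x',t)\,dx'\le4|\Theta|\,\|n_0\|_\infty+\frac{C_1^2}{r}\qquad\text{for all }x\text{ and }t .
\]
Lemma \ref{lem:mean} now bounds $n$. The bound for $n^\ep$ follows from \eqref{scale}.
\end{proof}

From now on, $M$ is a constant that bounds both $n^\ep$ and $\rho^\ep$ for all $\ep$.

\section{Estimates on the weighted mass}\label{sec:mass}

In this section $n$ is any solution of \eqref{E} with $n\le M$ and $\rho\le M$. Constants may depend on $M$, but not otherwise on $n$.

Fix $|c|<c^*$ and let $\lambda$ be a minimizer in \eqref{delta}, so that
\begin{equation}\label{crit}
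H'(\lambda)=c,\qquad H(\lambda)-c\lambda=\delta(c).
\end{equation}
Set $\beta(\theta)=\partial_\lambda\ln Q_\lambda(\theta)$. For $\kappa>0$ and $z\in\rr$ we define a weight and the corresponding mass by
\begin{equation}\label{weight}
\psi(\xi,\theta)=Q_\lambda(\theta)\exp\big(\lambda\xi-\kappa(\xi+\beta(\theta))^2\big),\qquad
m(t)=\iint n(x,\theta,t)\,\psi(x-z-ct,\theta).
\end{equation}

\subsection{Growth of the mass}
The mass grows exponentially unless $\rho$ is large near the center of the weight.

\begin{lem}\label{lem:growth}
Let $0<\gamma<\delta(c)$. For every sufficiently small $\kappa>0$ there is $R>0$, independent of $z$, such that
\begin{equation}\label{growth}
m'(t)\ge\Big(\gamma-r\max_{|x-z-ct|\le R}\rho(x,t)\Big)\,m(t)\qquad\text{for all }t>0 .
\end{equation}
\end{lem}

\begin{proof}
We may take $z=0$. By \eqref{spectral}, the function
\[
E=e^{\lambda x-H(\lambda)t}Q_\lambda(\theta)
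\]
solves $(\partial_t+\cL+r)E=0$ for every value of $\lambda$. Hence $\partial_\lambda E$ solves the same equation. At our value of $\lambda$, \eqref{crit} gives
\[
\partial_\lambda E=yE,\qquad\text{where } y=x-ct+\beta(\theta).
\]
For any smooth function $\chi$, the chain rule yields
\[
(\partial_t+\cL+r)\big(\chi(y)E\big)=\chi'(y)\,B+\chi''(y)\,\big(\theta+\alpha(\beta')^2\big)E,
\]
where $B=E(\partial_ty+\cL y)+2\theta\,\partial_xE\,\partial_xy+2\alpha\,\partial_\theta E\,\partial_\theta y$ does not depend on $\chi$. The choice $\chi(y)=y$ shows that $B=0$.

Now take $\chi(y)=e^{-\kappa y^2}$. By \eqref{crit}, the moving weight $\Psi=\psi(x-ct,\theta)$ equals $e^{\delta(c)t}\chi(y)E$. Therefore
\begin{equation}\label{adjoint}
(\partial_t+\cL+r)\Psi=\Big(\delta(c)+\big(\theta+\alpha(\beta')^2\big)(4\kappa^2y^2-2\kappa)\Big)\Psi\ \ge\ \big(\gamma+4\theta_m\kappa^2y^2\big)\Psi,
\end{equation}
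provided $2\kappa(\theta_M+\alpha\|\beta'\|_\infty^2)\le\delta(c)-\gamma$.

On $\partial\Theta$ we have $Q_\lambda'=0$ for every $\lambda$, so $\beta'=0$ and $\partial_\theta\Psi=0$ there. Also, $n$ and $\rho$ are bounded, while $\Psi$ and its derivatives have Gaussian decay in $x$. Hence \eqref{ibp} holds for $\Psi$: apply it to $\zeta(x/k)\Psi$, with $\zeta$ the cutoff of Section \ref{sec:sup}, integrate in time, and let $k\to\infty$. Together with \eqref{adjoint}, it gives
\[
m'\ge\iint\big(\gamma+4\theta_m\kappa^2y^2-r\rho\big)\,n\Psi .
\]
Choose $R$ so large that $4\theta_m\kappa^2y^2\ge rM$ whenever $|x-ct|>R$. The factor in parentheses is at least $\gamma$ where $|x-ct|>R$, and at least $\gamma-r\rho$ elsewhere. This proves \eqref{growth}.
\end{proof}

\subsection{Persistence of the mass}

\begin{lem}\label{lem:persist}
With $\gamma$ and $\kappa$ as in Lemma \ref{lem:growth}, there is $b>0$ such that $m(t)\ge b\min\{m(0),1\}$ for all $t\ge0$.
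\end{lem}

\begin{proof}
Again take $z=0$. By \eqref{growth} we have $m'\ge-rMm$, so
\begin{equation}\label{back}
m(s)\le e^{rM}m(t)\qquad\text{whenever }0\le s\le t\le s+1 .
\end{equation}
Let $t>1$ and $|x-ct|\le R$. Every point $(x',s)$ in the domain of integration in \eqref{mean} satisfies $|x'-cs|\le R+1+|c|$. On this range $\psi(x'-cs,\theta)$ is bounded below by a positive constant. So \eqref{mean} and \eqref{back} give
\[
\rho(x,t)\le C\int_{t-1}^tm(s)\,ds\le C_2\,m(t).
\]
Inserting this in \eqref{growth}, we obtain the logistic inequality
\[
m'\ge(\gamma-rC_2m)\,m\qquad\text{for }t>1 .
\]
It follows that $m(t)\ge\min\{m(1),\gamma/(rC_2)\}$ for $t\ge1$. On $[0,1]$ we have $m\ge e^{-rM}m(0)$ by \eqref{back}, and the lemma follows.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

In this section $n$ is the rescaled solution \eqref{scale}, and $\rho$ is its integral in $\theta$.

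\begin{proof}[Proof of Part (I) of Theorem \ref{thm:cone}]
Fix $x_0$ and set $x_1=x_0/\ep$. If $\dist(x_0,J)=0$, the bound at $x_0$ follows from $n^\ep\le M$. Otherwise let $0<D<\dist(x_0,J)/\ep$, so that $n(x,\theta,0)=0$ for $|x-x_1|\le D$. By \eqref{spectral} and \eqref{Hc}, the function
\[
N(x,\theta,t)=\frac{2M}{\min Q_{\lambda^*}}\,Q_{\lambda^*}(\theta)\,e^{\lambda^*(c^*t-D)}\cosh\big(\lambda^*(x-x_1)\big)
\]
solves $\partial_tN=\cL N+rN$ with the Neumann condition, and $n$ is a subsolution of this linear problem. We have $N\ge n$ at $t=0$ for $|x-x_1|\le D$, and $N\ge M\ge n$ for $|x-x_1|=D$. The maximum principle on the bounded rectangle $[x_1-D,x_1+D]\times\bar\Theta$ gives $n\le N$ there. Hence
\[
n^\ep(x_0,\theta,t)=n(x_1,\theta,t/\ep)\le Ce^{\lambda^*(c^*t/\ep-D)} .
\]
To finish, let $D\uparrow\dist(x_0,J)/\ep$.
\end{proof}

\begin{proof}[Proof of Part (II) of Theorem \ref{thm:cone}]
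After a translation we may assume that $0\in J$ and $x_0=ct_0$ with $|c|<c^*$. Set $t_1=t_0/\ep$ and $x_1=x_0/\ep=ct_1$.

\textbf{First step: mass arrives at $x_1$.} Let $\psi$ and $m$ be given by \eqref{weight}, with speed $c$, center $z=0$, and $\kappa$ small enough for Lemma \ref{lem:growth} with $\gamma=\delta(c)/2$. As $\ep\to0$, dominated convergence gives
\[
m(0)=\iint n_0(\ep x,\theta)\,\psi(x,\theta)\ \longrightarrow\ \iint n_0(0,\theta)\,\psi(x,\theta).
\]
The limit is positive because $0\in J$. By Lemma \ref{lem:persist}, there is $m_*>0$ such that $m(t_1)\ge m_*$ for all small $\ep$.

\textbf{Second step: it grows until $\rho$ exceeds $1-\eta$.} Apply Lemma \ref{lem:growth} with speed $0$, center $z=x_1$, rate $r(1-\eta/2)<\delta(0)$, and a small parameter $\tilde\kappa<\kappa$. This gives a weight $\tilde\psi$, a mass $\tilde m$ and a radius $R$, where $\tilde\psi$ and $R$ do not depend on $\ep$. Since $\tilde\kappa<\kappa$, we have $\tilde\psi\ge\tilde b\,\psi$ for some constant $\tilde b>0$. At time $t_1$ both weights are centered at $x_1$, so $\tilde m(t_1)\ge\tilde b\,m_*$.

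Suppose that $\rho\le1-\eta$ on $[x_1-R,x_1+R]\times[t_1,t_1+T]$. Then \eqref{growth} gives $\tilde m'\ge\frac{r\eta}{2}\tilde m$ on $[t_1,t_1+T]$, and so
\[
\tilde b\,m_*\,e^{r\eta T/2}\le\tilde m(t_1+T)\le M\iint\tilde\psi .
\]
This is false for a sufficiently large $T$ that does not depend on $\ep$. Since $\rho(x,t)=\rho^\ep(\ep x,\ep t)$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:HJ} below, $\dist(x,J)-c^*t$ has a positive lower bound on each compact subset of $\{u_J<0\}$. Part (I) of Theorem \ref{thm:cone} then gives $n^\ep\to0$ uniformly on that set, and uniformly in $\theta$.

Let $(x_0,t_0)$ be an interior point of $\{u_K=0\}$. Proposition \ref{prop:HJ} and the inclusion $K\subset J$ give
\[
\dist(x_0,J)\le\dist(x_0,K)<c^*t_0 .
\]
The rectangles in Part (II) of Theorem \ref{thm:cone} shrink to $(x_0,t_0)$ as $\ep\to0$. Hence $\limsup^*\rho^\ep(x_0,t_0)\ge1-\eta$ for every $\eta\in(0,1)$.
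\end{proof}

Corollaries 1.1 and 1.2 of \cite{T} also follow from Theorem \ref{thm:cone}, with no need for $J$ and $K$ to be intervals. For the second one, note that \eqref{Hbounds} gives $2\sqrt{r\theta_m}\le c^*\le2\sqrt{r\theta_M}$.

\appendix
\section{The zero set of $u_\Omega$}\label{app}

A continuous function $u$ on $\rr\times(0,\infty)$ is a viscosity solution of \eqref{HJ} if $u\le0$ and, for every smooth $\phi$,
\begin{itemize}
\item $\partial_t\phi\le H(\partial_x\phi)$ at each local maximum of $u-\phi$;
\item $\partial_t\phi\ge H(\partial_x\phi)$ at each local minimum of $u-\phi$ at which $u<0$.
\end{itemize}
The initial condition for $u_\Omega$ means that, as $(x',t)\to(x,0)$, $u_\Omega(x',t)$ tends to $0$ if $x\in\Omega$ and to $-\infty$ if $x\notin\bar\Omega$. By convention $u_\emptyset\equiv-\infty$. Existence and uniqueness of $u_\Omega$ are treated in \cite{ES,BES}. We use neither, since the argument below applies to any solution. Results of the following kind are classical \cite{ES,MS}; we give a direct proof that covers all open sets.

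\begin{prop}\label{prop:HJ}
Let $\Omega\subset\rr$ be open. Then $\{u_\Omega<0\}=\{\dist(x,\Omega)>c^*t\}$, and the interior of $\{u_\Omega=0\}$ is $\{\dist(x,\Omega)<c^*t\}$.
\end{prop}

\begin{proof}
We may assume $\Omega\ne\emptyset$. Write $u=u_\Omega$, fix $(x_0,t_0)$ with $t_0>0$, and let $\sigma>0$.

Suppose first that $c^*t_0<D<\dist(x_0,\Omega)$ for some $D$. For $|x-x_0|\le D$ and $0<t<2t_0$, define
\[
\phi=\lambda^*\Big(\sqrt{(x-x_0)^2+\sigma^2}+c^*t-D\Big)+\frac{\sigma}{2t_0-t}.
\]
Since $|\partial_x\phi|\le\lambda^*$, we have $\partial_t\phi>H(\lambda^*)\ge H(\partial_x\phi)$. So $u-\phi$ has no interior maximum. It is negative where $|x-x_0|=D$, and it tends to $-\infty$ uniformly as $t\to0$ and as $t\to2t_0$. Hence $u\le\phi$. Letting $\sigma\to0$ gives $u(x_0,t_0)\le\lambda^*(c^*t_0-D)<0$.

Suppose next that $\dist(x_0,\Omega)<c^*t_0$. Write $x_0=z+ct_0$ with $z\in\Omega$ and $|c|<c^*$, and choose $h>0$ with $[z-h,z+h]\subset\Omega$. Put $\xi=x-z-ct$. For $|\xi|<h$ and $0\le t<2t_0$, define
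\[
\phi=-\frac{\xi^2}{h^2-\xi^2}-\frac{\sigma}{2t_0-t}.
\]
Then $\phi<0$, and $\partial_t\phi<-c\,\partial_x\phi\le H(\partial_x\phi)$ by \eqref{Hc}. So $u-\phi$ has no negative interior minimum, because $u<0$ at such a point. The function $u$ is continuous on the closure of this parallelogram and vanishes on its base. Thus $u-\phi$ is positive on the base and tends to $+\infty$ at the other three sides. Hence $u\ge\phi$, and letting $\sigma\to0$ gives $u(x_0,t_0)=0$.

Finally, suppose $\dist(x_0,\Omega)=c^*t_0$. By the two cases above, $u(x_0,t)=0$ for $t>t_0$ and $u(x_0,t)<0$ for $t<t_0$. So $(x_0,t_0)$ belongs to $\{u=0\}$ by continuity, but not to its interior.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BES} G. Barles, L. C. Evans and P. E. Souganidis, \emph{Wavefront propagation for reaction-diffusion systems of PDE}, Duke Math. J. 61 (1990), 835--858.

\bibitem{BCMV} O. B\'enichou, V. Calvez, N. Meunier and R. Voituriez, \emph{Front acceleration by dynamic selection in Fisher population waves}, Phys. Rev. E 86 (2012), 041908.

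\bibitem{BMR} N. Berestycki, C. Mouhot and G. Raoul, \emph{Existence of self-accelerating fronts for a non-local reaction-diffusion equations}, arXiv:1512.00903.

\bibitem{BC} E. Bouin and V. Calvez, \emph{Travelling waves for the cane toads equation with bounded traits}, Nonlinearity 27 (2014), 2233--2253; arXiv:1309.4755.

\bibitem{Betal} E. Bouin, V. Calvez, N. Meunier, S. Mirrahimi, B. Perthame, G. Raoul and R. Voituriez, \emph{Invasion fronts with variable motility: phenotype selection, spatial sorting and wave acceleration}, C. R. Math. Acad. Sci. Paris 350 (2012), 761--766.

\bibitem{BHR} E. Bouin, C. Henderson and L. Ryzhik, \emph{The Bramson logarithmic delay in the cane toads equations}, Quart. Appl. Math. 75 (2017), 599--634; arXiv:1610.03285.

\bibitem{Br} H. Brezis, \emph{Semilinear equations in $\rr^N$ without condition at infinity}, Appl. Math. Optim. 12 (1984), 271--282.

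\bibitem{BM} G. Brigati and C. Mouhot, \emph{Introduction to quantitative De Giorgi methods}, arXiv:2510.11481.

\bibitem{ES} L. C. Evans and P. E. Souganidis, \emph{A PDE approach to geometric optics for certain semilinear parabolic equations}, Indiana Univ. Math. J. 38 (1989), 141--172.

\bibitem{G} L. Girardin, \emph{Non-cooperative Fisher--KPP systems: traveling waves and long-time behavior}, Nonlinearity 31 (2018), 108--164; arXiv:1612.05774.

\bibitem{HNRR} F. Hamel, J. Nolen, J.-M. Roquejoffre and L. Ryzhik, \emph{The logarithmic delay of KPP fronts in a periodic medium}, J. Eur. Math. Soc. 18 (2016), 465--505.

\bibitem{HR} F. Hamel and L. Ryzhik, \emph{On the nonlocal Fisher--KPP equation: steady states, spreading speed and global bounds}, Nonlinearity 27 (2014), 2735--2753.

\bibitem{Kap} S. Kaplan, \emph{On the growth of solutions of quasi-linear parabolic equations}, Comm. Pure Appl. Math. 16 (1963), 305--330.

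\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\bibitem{L} G. M. Lieberman, \emph{Second Order Parabolic Differential Equations}, World Scientific, 1996.

\bibitem{MS} A. J. Majda and P. E. Souganidis, \emph{Large scale front dynamics for turbulent reaction-diffusion equations with separated velocity scales}, Nonlinearity 7 (1994), 1--30.

\bibitem{Mo} J. Moser, \emph{A Harnack inequality for parabolic differential equations}, Comm. Pure Appl. Math. 17 (1964), 101--134.

\bibitem{T} O. Turanova, \emph{On a model of a population with variable motility}, Math. Models Methods Appl. Sci. 25 (2015), 1961--2014; arXiv:1409.4679.

\end{thebibliography}

\end{document}
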